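\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Codimension growth and subalgebras of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahturin and Zaicev conjectured that the PI-exponent of an algebra graded by a finite group $G$
is at most $|G|^2$ times the exponent of its identity component. We prove this inequality over
any field and for any grading with finite support. In characteristic zero we prove the same
inequality for the fixed subalgebra of an arbitrary finite group of automorphisms, and over the
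complex numbers for the invariants of a finite-dimensional Hopf $C^*$-algebra. All three
statements come from one explicit bound for the codimensions. Its proof uses the
Golden--Thompson inequality and no structure theory of PI-algebras.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial identity passes from a subalgebra of invariants to the whole algebra. This was
proved by Kharchenko \cite{K} for a finite group of automorphisms whose order is invertible, and
by Bergen and Cohen \cite{BC} for the identity component of a grading by a finite group. For
effective results we refer to \cite{BGR}, \cite{BGZ}, and for the corresponding problem on Hopf
algebras to \cite{BL} and the survey \cite{S}. Bahturin and Zaicev \cite{BZ} proposed a sharp
quantitative form of this principle: if $A$ is graded by a finite group $G$ and the ground field
has characteristic zero, then the exponents of $A$ and of its identity component should satisfy
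$$ \exp(A) \leq |G|^2 \exp(A_1). $$
Aljadeff \cite{A} proved their conjecture for finitely generated algebras by reducing it to
finite-dimensional ones. In this note we give a direct argument, which needs no hypothesis on the
algebra or on the field, and we extend the inequality from gradings to actions. The action of a
non-solvable group does not reduce to a sequence of gradings, and this case is the main point of
the paper.

\bigskip

Let us fix the notation. Algebras are associative, not necessarily unital, and defined over a
field $F$. A permutation $\sigma \in S_n$ defines on an algebra $A$ the multilinear map
$$ m_\sigma : A^n \longrightarrow A, \qquad
(a_1, \ldots, a_n) \mapsto a_{\sigma(1)} \cdots a_{\sigma(n)}. $$
The {\em codimension} $c_n(A)$ is the dimension of the span of these $n!$ maps, and we put
$c_0(A) = 1$. Thus $A$ satisfies a multilinear identity of degree $n$ if and only if
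$c_n(A) < n!$. The {\em exponent} of $A$ is
$$ \exp(A) = \limsup_{n \to \infty} \ c_n(A)^{1/n}. $$
For a PI-algebra it is finite \cite{R}, and in characteristic zero it is a limit and an integer
\cite{GZ}.

\bigskip

{\bf Main Theorem.} {\em Let $A$ be an algebra, $B \subset A$ a subalgebra and $q$ a positive
integer. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] The field $F$ is arbitrary, $A$ is graded by a group $\Gamma$, the components $A_g$
vanish outside a set $\Sigma \subset \Gamma$ of $q$ elements containing $1$, and $B = A_1$.
\item[(b)] The field $F$ has characteristic zero, a group $G$ of order $q$ acts on $A$ by
automorphisms, and $B = A^G$.
\item[(c)] The field $F$ is $\CC$, $A$ is a module algebra over a Hopf $C^*$-algebra $H$ of
dimension $q$, and $B = A^H$.
\end{itemize}
Let $\kappa \geq 1$ and $\rho > 0$ be real numbers such that
\begin{equation} \label{hyp}
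k \, c_{k-1}(B) \leq \kappa \rho^k \qquad \text{for all } k \geq 1.
\end{equation}
Then for all $n \geq 1$ we have
$$ c_n(A) \leq 3 \sqrt{n} \, \big( \kappa (n+1) \big)^q \, (q^2 \rho)^n. $$
In case {\rm (a)} we even have $c_n(A) \leq \kappa^q (q^2 \rho)^n$.}

\bigskip

Every $\rho > \exp(B)$ satisfies \eqref{hyp} for some $\kappa$, so the Main Theorem gives
$\exp(A) \leq q^2 \exp(B)$. Case (a) also applies to the action of a finite solvable group $G$
whose order is invertible in $F$. Indeed, codimensions and invariants are compatible with
extension of scalars, so we may take $F$ algebraically closed. If $G'$ is a proper normal
subgroup with abelian quotient, then $A^{G'}$ is graded by the characters of $G/G'$ and its
identity component is $A^G$. Hence $\exp(A^{G'}) \leq [G:G']^2 \exp(A^G)$, and we can argue by
induction on $|G|$. This gives our result on exponents.

\begin{thm} \label{exponent}
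In each of the cases {\rm (a)}, {\rm (b)} and {\rm (c)} we have
$$ \exp(A) \leq q^2 \exp(B). $$
Over an arbitrary field $F$, the inequality $\exp(A) \leq |G|^2 \exp(A^G)$ holds for every finite
solvable group $G$ of automorphisms whose order is invertible in $F$.
\end{thm}

The factor $q^2$ cannot be replaced by a smaller function of $q$. Let $F = \CC$, let $\Gamma$ be
a group of order $q$, and index the rows and columns of $A = M_q(M_r(\CC))$ by $\Gamma$. Give the
block in position $(g,h)$ the degree $g^{-1}h$. Then $A_1$ is a product of copies of $M_r(\CC)$,
so that $\exp(A_1) = r^2$ and $\exp(A) = q^2 r^2$ (see \cite{GZ}). This grading is an action of
the Hopf $C^*$-algebra of functions on $\Gamma$, and it is a group action when $\Gamma$ is
abelian.

\bigskip

Since the Main Theorem holds for every $n$, it also bounds the degree of an identity of $A$.

\begin{cor} \label{degree}
In each of the cases {\rm (a)}, {\rm (b)} and {\rm (c)}, if $B$ satisfies a polynomial identity
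of degree $d \geq 2$, then $A$ satisfies a polynomial identity of degree $4q^2d^2$.
\end{cor}

\begin{proof}
By the theorem of Regev and Latyshev \cite{R}, \cite{L} we have $c_k(B) \leq (d-1)^{2k}$.
Therefore $k \, c_{k-1}(B) \leq ((d-1)^2+1)^k \leq d^{2k}$, and \eqref{hyp} holds with
$\kappa = 1$ and $\rho = d^2$. Put $n = 4q^2d^2$. Then $n \geq 16$, $q \leq \sqrt{n}/4$ and
$\log(n+1) \leq \sqrt{n}$. As $4e^{-5/4} > 1.1$, we obtain
$$ c_n(A) \leq 3 \sqrt{n} \, e^{n/4} (n/4)^n < 2 \sqrt{n} \, (n/e)^n \leq n! . \qedhere $$
\end{proof}

For gradings the bound of \cite{BGR} is of order $q^3d^2$. We know of no earlier proof of Theorem
\ref{exponent} in positive characteristic or for the action of a non-solvable group. Our method
does not reach the case where both difficulties occur together, that of a non-solvable group of
automorphisms in positive characteristic. Nor does it apply to a semisimple Hopf algebra which
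has no $C^*$-structure.

\bigskip

Section 2 contains the reduction of monomials in the lexicographic order. For gradings this
reduction leads to a count of colourings. In section 3 we construct a family of non-commuting
projections which takes the place of the colourings for actions, and in section 4 we carry out
the count for such a family. Section 5 puts these steps together.

\bigskip

\section{Codimensions and standard permutations}

The method of this section is due to Latyshev \cite{L}, and it was applied to graded algebras in
\cite{BGR}. Those papers reduce monomials by means of a single identity. We shall use all the
multilinear identities of $B$ simultaneously.

\subsection{Standard permutations and admissible sets}

We write $[n] = \{1, \ldots, n\}$. We identify $\sigma \in S_n$ with the sequence
$(\sigma(1), \ldots, \sigma(n))$ and we order $S_n$ lexicographically. The {\em pattern} of a
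sequence $(y_1, \ldots, y_k)$ of distinct real numbers is the permutation $\tau \in S_k$ such
that $\tau(i) < \tau(j)$ if and only if $y_i < y_j$.

\bigskip

Fix an algebra $B$. We call $\tau \in S_k$ {\em standard} if the map $m_\tau : B^k \to B$ does
not lie in the span of the maps $m_{\tau'}$ with $\tau' < \tau$. The empty permutation is
considered to be standard. The number of standard permutations in $S_k$ is $c_k(B)$.

\begin{defi}
A sequence of $k \geq 1$ distinct real numbers is {\em admissible} if the pattern of its first
$k-1$ terms is standard. Given $\sigma \in S_n$, a non-empty set
$C = \{ i_1 < \cdots < i_k \} \subset [n]$ is {\em $\sigma$-admissible} if the sequence
$(\sigma(i_1), \ldots, \sigma(i_k))$ is admissible.
\end{defi}

Admissibility of a sequence depends only on its pattern. A permutation is determined by its last
term and by the pattern of the other terms, and both can be chosen freely. Hence $S_k$ contains
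exactly $k \, c_{k-1}(B)$ admissible permutations, which is the number appearing in \eqref{hyp}.

\subsection{Exchange of blocks}

Let $\sigma \in S_n$ and $C = \{ i_1 < \cdots < i_k \} \subset [n]$. For $1 \leq r \leq k-1$ we
call
$$ \big( \sigma(i_r), \sigma(i_r+1), \ldots, \sigma(i_{r+1}-1) \big) $$
the $r$-th {\em block} of $\sigma$. For $\pi \in S_{k-1}$ let $\sigma_\pi \in S_n$ be the
sequence obtained from $\sigma$ by writing the blocks in the order $\pi(1), \ldots, \pi(k-1)$.
The terms before the first block and after the last block are left in place.

\begin{lem} \label{exchange}
If $C$ is not $\sigma$-admissible, then $k \geq 2$ and there are scalars $\alpha_\pi \in F$ such
that
$$ b_1 \cdots b_{k-1} = \sum_{\pi \in S_{k-1}, \ \sigma_\pi < \sigma}
\alpha_\pi \, b_{\pi(1)} \cdots b_{\pi(k-1)} $$
for all $b_1, \ldots, b_{k-1} \in B$.
\end{lem}

\begin{proof}
The pattern $\tau$ of $(\sigma(i_1), \ldots, \sigma(i_{k-1}))$ is not standard. So $k \geq 2$,
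and on $B$ we can write $m_\tau = \sum \alpha_\pi m_{\tau\pi}$, the sum being over the $\pi$ with
$\tau\pi < \tau$. We evaluate this relation with $b_r$ as the argument number $\tau(r)$. Then
$m_{\tau\pi}$ takes the value $b_{\pi(1)} \cdots b_{\pi(k-1)}$.

It remains to see that $\tau\pi < \tau$ implies $\sigma_\pi < \sigma$. Let $r$ be the least index
with $\pi(r) \neq r$. Then $\tau(\pi(r)) < \tau(r)$, that is,
$\sigma(i_{\pi(r)}) < \sigma(i_r)$. The sequences $\sigma_\pi$ and $\sigma$ agree before the
position $i_r$, and $\sigma_\pi(i_r) = \sigma(i_{\pi(r)})$.
\end{proof}

\bigskip

\section{Hopf $C^*$-algebras and projections}

\subsection{Finite-dimensional Hopf $C^*$-algebras} \label{hopf}

Let $H$ be a $C^*$-algebra of finite dimension $q$ with a Hopf algebra structure
$(\Delta, \varepsilon, S)$ such that $\Delta$ is a $*$-homomorphism. The counit is a
one-dimensional representation of $H$. We denote by $t$ the corresponding central projection, so
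that
$$ ht = th = \varepsilon(h) t \quad \text{for all } h \in H, \qquad \varepsilon(t) = 1. $$
We need the following classical facts (see \cite{V} and \cite{LR}).
\begin{itemize}
\item The dual Hopf algebra $H'$ is a $C^*$-algebra for the involution
$f^*(h) = \overline{f(S(h)^*)}$.
\item The linear form $\varphi(f) = f(t)$ on $H'$ is $1/q$ times the character of the regular
representation of $H'$.
\end{itemize}
The form $\eta(f) = f(1)$ is a one-dimensional representation of $H'$, and so it is a direct
summand of the regular representation. It follows that
\begin{equation} \label{positive}
q \varphi - \eta \ \text{ is a positive linear form on } H'.
\end{equation}
Let $W \in H \otimes H'$ be the element corresponding to the identity map of $H$. By the
definition of the involution, $W^*$ corresponds to the antipode, hence $W$ is unitary. By the
definition of the product of $H'$ we have $(\Delta \otimes \id)(W) = W_{13} W_{23}$, where the
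indices show the tensor factors in which $W$ is placed. Finally
$(\id \otimes \varphi)(W) = t$ and $(\id \otimes \eta)(W) = 1$.

\bigskip

For a group algebra $H = \CC G$ all of this is elementary. The element $t$ is
$\frac{1}{q} \sum_{g} g$, the algebra $H'$ consists of the functions on $G$, the form $\varphi$
is the mean value, $\eta$ is the value at $1$, and $W = \sum_g g \otimes \delta_g$.

\subsection{The projections $p_C$} \label{projections}

Fix $n \geq 1$. For $1 \leq i < j \leq n$ let $\Delta_{ij} : H \to H^{\otimes n}$ be the iterated
coproduct with values in the factors $i, i+1, \ldots, j-1$. We define self-adjoint projections of
$H^{\otimes n}$ by
$$ t_{ij} = t_{ji} = \Delta_{ij}(t), \qquad t_{ii} = 1, $$
and for a non-empty set $C = \{ i_1 < \cdots < i_k \} \subset [n]$ by
\begin{equation} \label{deftC}
t_C = t_{i_1 i_2} \, t_{i_2 i_3} \cdots t_{i_{k-1} i_k}.
\end{equation}

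\begin{lem} \label{relations}
For all $i,j,l \in [n]$ the projections $t_{ij}$ and $t_{jl}$ commute, and
$t_{ij} t_{jl} = t_{ij} t_{il}$.
\end{lem}

\begin{proof}
This is clear when two indices are equal. For $i<j<l$ it is enough to show that the product of
any two of $t_{ij}$, $t_{jl}$, $t_{il}$, in either order, equals $t_{ij}t_{jl}$. These three
elements are the images of $t \otimes 1$, $1 \otimes t$ and $\Delta(t)$ under the homomorphism
$h \otimes h' \mapsto \Delta_{ij}(h) \Delta_{jl}(h')$. Since $ht = th = \varepsilon(h)t$, the
product of any two of the latter is $t \otimes t$.
\end{proof}

For a non-empty set $C \subset [n]$ we choose $j \in C$ and put
$$ p_C = \prod_{i \in C} t_{ij} \prod_{l \notin C} (1 - t_{lj}). $$
The factors commute, so $p_C$ is a self-adjoint projection. It does not depend on $j$. Indeed,
let $j'$ be another element of $C$. The projection $t_{jj'}$ is a factor of both expressions, it
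commutes with all their factors, and $t_{jj'} t_{lj} = t_{jj'} t_{lj'}$ for every $l$ by Lemma
\ref{relations}. In particular $p_C t_{ij} = p_C$ for all $i,j \in C$, and therefore
\begin{equation} \label{pCtC}
p_C \, t_C = p_C.
\end{equation}

\begin{ex}
Let $H$ be the algebra of functions on a finite group $\Gamma$. A point
$(h_1, \ldots, h_n) \in \Gamma^n$ defines a colouring $i \mapsto h_1 \cdots h_{i-1}$ of $[n]$.
The function $p_C$ equals $1$ if $C$ is a colour class and $0$ otherwise, and $\sum_C p_C$ is the
number of colours which are used. If instead $H = \CC G$ with $G$ non-abelian, then $t_{13}$ and
$t_{24}$ do not commute, and there is no such description.
\end{ex}

Two properties of colourings nevertheless hold for every $H$.

\begin{prop} \label{colours}
The projections $p_C$ satisfy
\begin{equation} \label{axioms}
\sum_{C \ni j} p_C = 1 \quad \text{for every } j \in [n], \qquad \text{and} \qquad
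\sum_{C} p_C \leq q.
\end{equation}
\end{prop}

\begin{proof}
The equality is the expansion of $\prod_{i \neq j} \big( t_{ij} + (1 - t_{ij}) \big)$. For the
inequality we group the sets $C$ according to their least element. This gives
$$ N := \sum_C p_C = \sum_{j=1}^n r_j, \qquad \text{where} \quad
r_j = \prod_{i<j} (1 - t_{ij}). $$
The $r_j$ are self-adjoint projections, and $t_{ij} r_j = r_j t_{ij} = 0$ for $i<j$.

In $H^{\otimes n} \otimes H'$ we consider the unitary elements
$U_j = W_{1,n+1} \cdots W_{j-1,n+1}$. For $i<j$ we have
$$ U_i^* U_j = W_{i,n+1} \cdots W_{j-1,n+1} = (\Delta_{ij} \otimes \id)(W). $$
Hence $(\id \otimes \varphi)(U_i^* U_j) = t_{ij}$. This formula is obvious for $i=j$, and it
follows for $i>j$ by taking adjoints. Put $Y = \sum_j U_j (r_j \otimes 1)$. Then
$$ (\id \otimes \varphi)(Y^*Y) = \sum_{i,j} r_i \, t_{ij} \, r_j = \sum_j r_j = N. $$
On the other hand $\id \otimes \eta$ is a $*$-homomorphism which sends every $U_j$ to $1$, so
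$(\id \otimes \eta)(Y^*Y) = N^2$. Applying a positive linear form to one factor of a positive
element gives a positive element. By \eqref{positive} we get $N^2 \leq qN$. As $N$ is
self-adjoint, its spectrum is contained in $[0,q]$.
\end{proof}

\bigskip

\section{The counting estimate}

\subsection{Two trace inequalities}

Let $L$ and $L'$ be self-adjoint operators on a finite-dimensional Hilbert space $X$. The
inequality of Golden \cite{G} and Thompson \cite{T} states that
\begin{equation} \label{GT}
\tr e^{L+L'} \leq \tr \big( e^L e^{L'} \big).
\end{equation}
We shall apply it repeatedly, integrating over one variable at each step. This way of using
\eqref{GT} is due to Ahlswede and Winter \cite{AW}.

\bigskip

Next, let $K \subset X$ be a subspace such that $\langle v, Lv \rangle \geq \lambda$ for every
unit vector $v \in K$. By the spectral theorem and the convexity of the exponential, such a
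vector satisfies $\langle v, e^L v \rangle \geq e^\lambda$. Computing the trace in an orthonormal
basis of $X$ which contains a basis of $K$, we find
\begin{equation} \label{peierls}
\tr e^L \geq e^\lambda \dim K.
\end{equation}

\subsection{Counting with non-commuting projections}

\begin{prop} \label{count}
Let $B$ be an algebra satisfying \eqref{hyp}. Let $X$ be a finite-dimensional Hilbert space, and
let $p_C$ be orthogonal projections of $X$, indexed by the non-empty subsets of $[n]$, which
satisfy \eqref{axioms}. For $\sigma \in S_n$ put
$$ K_\sigma = \{ v \in X \ | \ p_C v = 0 \text{ for every $C$ which is not
$\sigma$-admissible} \}. $$
Then
$$ \sum_{\sigma \in S_n} \dim K_\sigma \leq
3 \sqrt{n} \, \big( \kappa (n+1) \big)^q \, (q \rho)^n \dim X. $$
\end{prop}

\begin{proof}
We first construct densities which are large on admissible sequences. For $1 \leq k \leq n$ let
$R_k$ be the function on $[0,1]^k$ which equals $k!/(\kappa\rho^k)$ on admissible sequences and
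$0$ elsewhere. The sequences with a given pattern form a set of volume $1/k!$. So the integral of
$R_k$ is at most $1$, by \eqref{hyp}. We put
$$ Q_n(y_1, \ldots, y_n) = \frac{1}{n+1} \Big( 1 + \sum_{k=1}^n R_k(y_1, \ldots, y_k) \Big) $$
and we define $Q_{n-1}, \ldots, Q_0$ successively by
$$ Q_{k-1}(y_1, \ldots, y_{k-1}) = \int_0^1 Q_k(y_1, \ldots, y_k) \, dy_k. $$
These functions are measurable, bounded, and at least $1/(n+1)$. Moreover
\begin{equation} \label{boundsQ}
Q_0 \leq 1 \qquad \text{and} \qquad Q_k \geq \frac{R_k}{n+1} \quad \text{for } 1 \leq k \leq n.
\end{equation}
For $y \in [0,1]^n$ and a possibly empty set $C = \{ i_1 < \cdots < i_k \} \subset [n]$ we write
$Q_C(y) = Q_k(y_{i_1}, \ldots, y_{i_k})$.

\bigskip

For $j \in [n]$ we introduce the operator
$$ Z_j(y) = \sum_{C \ni j} \frac{Q_{C \cap [j]}(y)}{Q_{C \cap [j-1]}(y)} \ p_C . $$
The projections occurring in this sum add up to $1$, so they are pairwise orthogonal. Hence
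$Z_j(y)$ is positive definite, and its logarithm is obtained by taking the logarithms of the
coefficients. The operator $Z_j(y)$ depends only on $y_1, \ldots, y_j$. Each of its coefficients
has integral $1$ with respect to $y_j$, and therefore
$$ \int_0^1 Z_j(y) \, dy_j = 1. $$
Let $L_0 = 0$ and $L_j = L_{j-1} + \log Z_j$. Since $L_{j-1}$ does not depend on $y_j$, the
inequality \eqref{GT} gives
$$ \int_0^1 \tr e^{L_j} \, dy_j \leq \int_0^1 \tr \big( e^{L_{j-1}} Z_j \big) \, dy_j
= \tr e^{L_{j-1}}. $$
Using this for $j = n, n-1, \ldots, 1$ we obtain
\begin{equation} \label{upper}
\int_{[0,1]^n} \tr e^{L_n(y)} \, dy \leq \dim X.
\end{equation}

\bigskip

We now bound the integrand from below. In the sum defining $L_n$ the coefficients of a given
$p_C$ telescope, so that
$$ L_n(y) = \sum_C \log \Big( \frac{Q_C(y)}{Q_0} \Big) \, p_C. $$
Suppose that $y$ has distinct coordinates and pattern $\sigma$. If $C$ is $\sigma$-admissible and
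has $k$ elements, then \eqref{boundsQ} and the inequality $k! \geq (k/e)^k$ show that
\begin{equation} \label{oneclass}
\log \Big( \frac{Q_C(y)}{Q_0} \Big) \geq
k \log k - k \log (e\rho) - \log \big( \kappa(n+1) \big).
\end{equation}
Let $v \in K_\sigma$ be a unit vector and put $\mu_C = \langle v, p_C v \rangle \geq 0$. Then
$\mu_C = 0$ unless $C$ is $\sigma$-admissible. By \eqref{axioms} we have
$$ \sum_C \mu_C \, |C| = n \qquad \text{and} \qquad m := \sum_C \mu_C \leq q. $$
The function $x \log x$ is convex, hence
$$ \sum_C \mu_C \, |C| \log |C| \geq n \log \frac{n}{m} \geq n \log \frac{n}{q}. $$
We multiply \eqref{oneclass} by $\mu_C$ and sum over the $\sigma$-admissible sets. Since
$\kappa (n+1) \geq 1$, the result is
$$ \langle v, L_n(y) v \rangle \geq
n \log \frac{n}{e q \rho} - q \log \big( \kappa(n+1) \big). $$
We can now apply \eqref{peierls}. The points $y$ with pattern $\sigma$ form a set of volume
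$1/n!$, so \eqref{upper} implies
$$ \frac{1}{n!} \Big( \frac{n}{e q \rho} \Big)^n \big( \kappa(n+1) \big)^{-q}
\sum_{\sigma \in S_n} \dim K_\sigma \leq \dim X. $$
The proposition follows from the inequality $n! \leq e \sqrt{n} \, (n/e)^n$.
\end{proof}

\bigskip

\section{Proof of the Main Theorem}

In each case we attach to every $\sigma \in S_n$ a finite-dimensional space $M_\sigma$ of
multilinear maps $A^n \to A$ which contains $m_\sigma$. We put
$M_{<\sigma} = \sum_{\sigma' < \sigma} M_{\sigma'}$ and
$$ d_\sigma = \dim \, (M_\sigma + M_{<\sigma}) / M_{<\sigma}. $$
Then
\begin{equation} \label{filtration}
c_n(A) \leq \dim \sum_{\sigma \in S_n} M_\sigma = \sum_{\sigma \in S_n} d_\sigma,
\end{equation}
and we have to bound the last sum. Admissibility always refers to the algebra $B$.

\bigskip

\noindent
{\bf Case (a).} We denote by $a^{(g)}$ the component of degree $g$ of an element $a \in A$. For
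$h = (h_1, \ldots, h_n) \in \Sigma^n$ we put
$$ m_{\sigma,h}(a_1, \ldots, a_n) = a_{\sigma(1)}^{(h_1)} \cdots a_{\sigma(n)}^{(h_n)}, $$
and we let $M_\sigma$ be the span of these maps. It contains
$m_\sigma = \sum_h m_{\sigma,h}$. The sum in \eqref{filtration} is at most the number of pairs
$(\sigma,h)$ with $m_{\sigma,h} \notin M_{<\sigma}$.

\bigskip

Consider such a pair, and put $g_i = h_1 \cdots h_{i-1}$ for $1 \leq i \leq n+1$. Since
$m_{\sigma,h} \neq 0$, all the $g_i$ belong to $\Sigma$. As $g_1 = 1$ and the $g_i$ determine
$h$, there are at most $q^n$ possibilities for $h$.

We claim that every non-empty set $C_g = \{ i \in [n] \ | \ g_i = g \}$ is $\sigma$-admissible.
Write $C_g = \{ i_1 < \cdots < i_k \}$. In $m_{\sigma,h}(a_1, \ldots, a_n)$ the product $b_r$ of
the factors in the positions $i_r, \ldots, i_{r+1}-1$ has degree $g^{-1}g = 1$, so it lies in
$B$. If $C_g$ were not $\sigma$-admissible, then Lemma \ref{exchange} would express
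$m_{\sigma,h}$ as a linear combination of maps $m_{\sigma_\pi,h'}$ with $\sigma_\pi < \sigma$,
where $h'$ is obtained from $h$ by the same exchange of blocks. This contradicts
$m_{\sigma,h} \notin M_{<\sigma}$ and proves the claim.

\bigskip

Now fix $h$ and put $n_g = |C_g|$. A permutation $\sigma$ is determined by the sets
$\sigma(C_g)$ and by the patterns of its restrictions to the $C_g$. The same count is used for
merges of permutation classes in \cite{CJS}. The number of permutations for which all the
non-empty $C_g$ are admissible is therefore
$$ \frac{n!}{\prod_{g \in \Sigma} n_g!} \ \prod_{g \in \Sigma, \ n_g > 0} n_g \, c_{n_g-1}(B)
\ \leq \ q^n \kappa^q \rho^n. $$
Summing over $h$ we find $c_n(A) \leq \kappa^q (q^2 \rho)^n$.

\bigskip

\noindent
{\bf Cases (b) and (c).} In case (b) we put $H = FG$ and $t = \frac{1}{q} \sum_{g \in G} g$, and
we define $t_C \in H^{\otimes n}$ by the formula \eqref{deftC}. In both cases $A$ is an
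$H$-module algebra and $tA \subset B$. For $x = h_1 \otimes \cdots \otimes h_n$ we put
$$ m_{\sigma,x}(a_1, \ldots, a_n) = (h_1 a_{\sigma(1)}) \cdots (h_n a_{\sigma(n)}), $$
and we extend this definition linearly to all $x \in H^{\otimes n}$. Let $M_\sigma$ be the image
of the map $x \mapsto m_{\sigma,x}$. It contains $m_\sigma = m_{\sigma,1}$.

\bigskip

Let $C = \{ i_1 < \cdots < i_k \}$ be a set which is not $\sigma$-admissible, and let
$x = h_1 \otimes \cdots \otimes h_n$. We write
$$ m_{\sigma,x}(a_1, \ldots, a_n) = u \, w_1 \cdots w_{k-1} \, u', $$
where $w_r$ is the product of the factors in the positions $i_r, \ldots, i_{r+1}-1$ and the
product $u$ may be empty. By the definition of a module algebra,
$$ m_{\sigma, t_C x}(a_1, \ldots, a_n) = u \, (t w_1) \cdots (t w_{k-1}) \, u'. $$
The elements $tw_r$ lie in $B$. By Lemma \ref{exchange} the right-hand side equals
$$ \sum_{\sigma_\pi < \sigma} \alpha_\pi \, u \, (t w_{\pi(1)}) \cdots (t w_{\pi(k-1)}) \, u'. $$
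The product indexed by $\pi$ is the value of $m_{\sigma_\pi, x'}$, where $x'$ is obtained from
$t_C x$ by the same exchange of blocks of tensor factors. Hence
$m_{\sigma, t_C x} \in M_{<\sigma}$. This shows that $d_\sigma$ is at most the codimension in
$H^{\otimes n}$ of the subspace
$$ I_\sigma = \sum_{C \text{ not $\sigma$-admissible}} t_C \, H^{\otimes n}. $$
In case (b) this subspace is spanned by vectors with rational coordinates in the basis $G^n$. As
$F$ has characteristic zero, its codimension does not change when we replace $FG$ by $\CC G$,
keeping the same collection of sets $C$. For the purpose of bounding these codimensions we may
thus assume in both cases that $H$ is a Hopf $C^*$-algebra.

\bigskip

Let $X$ be the space $H^{\otimes n}$ with the scalar product defined by a faithful positive
trace. It has dimension $q^n$, and left multiplication makes it a $*$-representation of
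$H^{\otimes n}$. In particular the $t_C$ and the $p_C$ act on $X$ as orthogonal projections. A
vector orthogonal to $I_\sigma$ is killed by $t_C$ for every $C$ which is not
$\sigma$-admissible. By \eqref{pCtC} it is also killed by $p_C$, so it belongs to the space
$K_\sigma$ of Proposition \ref{count}. Thus $d_\sigma \leq \dim K_\sigma$. The projections $p_C$
satisfy \eqref{axioms} by Proposition \ref{colours}. From \eqref{filtration} and Proposition
\ref{count} we conclude that
$$ c_n(A) \leq \sum_{\sigma \in S_n} \dim K_\sigma \leq
3 \sqrt{n} \, \big( \kappa (n+1) \big)^q \, (q \rho)^n \, q^n, $$
which is the required bound. \qed

\bigskip

\end{document}
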